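# Bounding the Exact Cover transition by survey propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random positive 1-in-$K$-SAT (Exact Cover) with $N$ variables and $M=\alpha N$ clauses. Once the degrees of the variables are fixed, the problem becomes a weighted covering problem, to which the interpolation method applies. We show that for every $K\ge3$ a negative survey propagation complexity, evaluated on any admissible trial distribution, implies unsatisfiability. For $K=3$ a distribution with three atoms gives $\alpha_c<0.627$. The previous upper bound was $0.644$, and the cavity method predicts $0.6263$. We also prove that the limiting threshold $\alpha_c$ exists for every $K\ge3$.

## I. INTRODUCTION

Random Boolean formulae are a common testing ground for spin glass theory and for algorithms. As the ratio $\alpha$ of clauses to variables grows, they typically pass abruptly from satisfiable to unsatisfiable. The cavity method predicts where this happens, and proving its predictions has been a long effort. In positive 1-in-$K$-SAT, also called Exact Cover, each clause demands that exactly one of its $K$ variables be true. The case $K=3$ is NP-complete and was an early benchmark for the quantum adiabatic algorithm [1].

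Knysh, Smelyanskiy and Morris [2] obtained upper bounds for three problems by trimming a formula to a core and counting the solutions of the core. Two of these problems are now settled. For $K$-XOR-SAT the core bound is exact [3]. For $K$-SAT the threshold exists [4] and equals the survey propagation prediction, as shown first for large $K$ [5] and recently for all $K\ge3$ [6].

For positive 1-in-3-SAT, the bound $0.644$ of Ref. [2] is to our knowledge still the best rigorous upper bound. Kalapala and Moore [7] proved satisfiability below $0.546$ and conjectured that a threshold exists. Survey propagation places it at $3\alpha=1.8789\pm0.0002$, that is, $\alpha\approx0.6263$ [8]. The threshold is known when all variables have the same degree [9], but that is a different ensemble.

The recent results for $K$-SAT do not carry over directly, for two reasons. Interpolation [10] needs a convexity property that the 1-in-$K$ clause lacks. Also, the deletion argument that turns near-solutions into solutions [11,12] uses the independence of the positive and negative occurrences of a variable, whereas here both values of a variable meet the same clauses.

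We remove the first obstacle by passing from exact covers to covers weighted by degree. We then use interpolation with prescribed degrees, a technique developed in Refs. [13,14]. The weighted problem is a variant of the hitting set problem studied by the cavity method in Ref. [15]. As in Refs. [5,6], the complexity appears when the Parisi parameter tends to infinity.

For the second obstacle we keep the outline of Refs. [11,12], and Carenini's idea [4] of replacing short constraints by full clauses. In place of the independence of signs, we use the fact that a violated clause can be repaired in many disjoint ways.

Section II derives the upper bound for general $K$, and Section III evaluates it for $K=3$. Section IV proves that the threshold exists, using two estimates from Appendix A. Section V collects the results.

## II. POSITIVE 1-IN-$K$-SAT MODEL

Fix $K\ge3$ and put $M=\lfloor\alpha N\rfloor$. An instance is an $M\times K$ table whose entries are independent uniform choices among $N$ variables. Each row is a clause. For $x\in\{0,1\}^N$, let $s_c(x)$ be the number of entries of clause $c$ that are set to 1. The clause is satisfied if $s_c=1$.

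"With high probability" means with probability tending to 1 as $N\to\infty$. The probability that no clause repeats a variable tends to $e^{-\alpha K(K-1)/2}>0$. Statements that hold with high probability therefore also hold for clauses on distinct variables.

We use the energy, also considered in Ref. [8],
$$H(x)=\sum_c|s_c(x)-1|,\qquad H_{\min}=\min_xH(x).$$
The number of violated clauses lies between $H/(K-1)$ and $H$. Adding, deleting or replacing a clause changes $H_{\min}$ by at most $K-1$. By the bounded differences inequality, $|H_{\min}-\mathbb EH_{\min}|\le\varepsilon N$ except with exponentially small probability, for every $\varepsilon>0$. To prove unsatisfiability it is thus enough to show that $\liminf\mathbb EH_{\min}/N>0$.

### A. Concept of a weighted cover

An assignment with a fraction $p$ of ones violates a random clause with probability $1-Kp(1-p)^{K-1}$, which is not convex in $p$. However, $|s-1|=s-1+2\cdot\mathbf 1\{s=0\}$ for every integer $s\ge0$. If $d_v$ is the number of occurrences of $v$ in the table, then
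$$H(x)=\sum_vd_vx_v-M+2\sum_c\mathbf 1\{s_c(x)=0\}.\tag{1}$$
This is the familiar passage from set partitioning to set covering. With the degrees fixed, the first sum is a one-body term. What remains of a clause is a penalty for leaving it uncovered, and this has the required convexity.

Call the $KM$ entries *sockets*. Given the degrees, the sockets appear in uniformly random order. Below we use only some of them to form clauses, but we always keep the full degrees in (1).

For any integer-valued energy, let $\gamma_v\in\{0,1,2\}$ be the increase of its minimum caused by imposing $x_v=1$, capped at 2. Two rules follow directly from this definition.

1. The covering penalty of a clause on $v_1,\dots,v_K$ raises the minimum by $\min_i\gamma_{v_i}$.
2. A field term $w(1-x_v)$ with $w\in\{0,1,2\}$ raises the minimum by $\min(\gamma_v,w)$.

### B. Interpolation

A *survey* is a pair $(a,b)$ with $a\ge0$ and $0\le b<1$. A distribution $\pi$ of surveys is *admissible* if $\ln(1+a)$ and $\ln(1-b)$ are integrable. Fix such a $\pi$ and a number $y>0$. A survey generates a random $g\in\{0,1,2\}$ with probabilities in the ratio
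$$\mathbb P(g=0):\mathbb P(g=1):\mathbb P(g=2)=ae^{-y}:(1-b):b.$$
Each $g$ below has its own independent survey drawn from $\pi$. We write $\mathbb E_g$ for the average over the $g$'s with everything else held fixed.

Suppose $R=KM-Km-n\ge0$. Use $Km$ sockets to form $m$ clauses. To each of $n$ further sockets, with variables $v_1,\dots,v_n$, attach a field $w_j=\min(g_{j1},\dots,g_{j,K-1})$. This leaves $R$ sockets unused. Define
$$H_{m,n}(x)=\sum_vd_vx_v-M+2\sum_{c\le m}\mathbf 1\{s_c=0\}+\sum_{j\le n}w_j(1-x_{v_j}),$$
$$f(m,n)=\mathbb E\ln\mathbb E_g\,e^{-y\min_xH_{m,n}(x)}.$$
One more clause or field changes $f$ by at most $2y$. Put $f=0$ when $R<0$, so that $f=O(N)$ everywhere.

To compute the increments of $f$, note that
$$e^{-y\min_i\gamma_i}=1-\sum_{k=1}^2\theta_k\prod_i\mathbf 1\{\gamma_i\ge k\},\qquad\theta_k=e^{-y(k-1)}-e^{-yk}.$$
The $\theta_k$ are positive and their sum is less than 1. Let $\langle\cdot\rangle$ be the average over the existing $g$'s, reweighted by $e^{-y\min H_{m,n}}$. We expand the logarithm and write the $l$-th power of an average as an average over $l$ independent replicas. For $\mathbf k\in\{1,2\}^l$ put $\theta_{\mathbf k}=\prod_\rho\theta_{k_\rho}$ and
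$$q_{\mathbf k}=\mathbb E\prod_{\rho=1}^l\mathbb P(g\ge k_\rho\mid a,b).$$
Let $Q_{\mathbf k}$ be the fraction of unused sockets whose variable has $\gamma_v\ge k_\rho$ in replica $\rho$ for every $\rho$. For $R\ge K$, the two rules give
$$f(m+1,n)-f(m,n)=-\sum_{l,\mathbf k}\frac{\theta_{\mathbf k}}l\,\mathbb E\langle Q_{\mathbf k}^K\rangle+O(1/R),$$
$$f(m,n+1)-f(m,n)=-\sum_{l,\mathbf k}\frac{\theta_{\mathbf k}}l\,\mathbb E\langle Q_{\mathbf k}\rangle\,q_{\mathbf k}^{K-1}.$$
The error $O(1/R)$ accounts for drawing $K$ sockets without replacement. The same expansion gives
$$S:=\mathbb E\ln\mathbb E_g\,e^{-y\min(g_1,\dots,g_K)}=-\sum_{l,\mathbf k}\frac{\theta_{\mathbf k}}l\,q_{\mathbf k}^K.$$
Since $Q^K-KQq^{K-1}+(K-1)q^K\ge0$ for $Q,q\ge0$, we obtain
$$K[f(m,n+1)-f(m,n)]-[f(m+1,n)-f(m,n)]\ge(K-1)S-O(1/R).\tag{2}$$

Now put $M'=M-M^{2/3}$. For $0\le t\le1$, let $F(t)$ be the mean of $f(m,n)$ when $m$ and $n$ are independent Poisson variables with means $(1-t)M'$ and $tKM'$. Then $R\ge M^{2/3}$ except with probability $e^{-\Omega(N^{1/3})}$. Differentiating the Poisson weights and using (2),
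$$F'(t)\ge(K-1)M'S-O(N^{1/3}).$$
Moreover, $F(0)=f(M,0)+O(N^{2/3})$ and $F(1)=f(0,KM)+O(N^{2/3})$. Hence
$$-y\,\mathbb EH_{\min}=f(M,0)\le f(0,KM)-(K-1)MS+O(N^{2/3}).\tag{3}$$

### C. Improved bound for positive 1-in-$K$-SAT

In $f(0,KM)$ the variables do not interact. A variable of degree $d$ contributes the energy
$$\min\Big(d,\sum_{j\le d}w_j\Big)=d-\Big(\sum_{j\le d}(1-w_j)\Big)_+.$$
Its degree converges in distribution, with its mean, to a Poisson variable $d$ of mean $K\alpha$. Extract a term $-y$ from $S$ as well. The terms $yM-yKM+(K-1)yM$ in (3) then cancel, leaving
$$-y\liminf_{N\to\infty}\frac{\mathbb EH_{\min}}N\le\mathbb E\ln\mathbb E_g\,e^{y\left(\sum_{j\le d}(1-w_j)\right)_+}-(K-1)\alpha\,\mathbb E\ln\mathbb E_g\,e^{y(1-\min_{i\le K}g_i)}.\tag{4}$$

It remains to let $y\to\infty$. Let $(a_{ji},b_{ji})$ be the surveys behind $w_j$, and set
$$A_j=\sum_{i=1}^{K-1}a_{ji},\qquad B_j=\prod_{i=1}^{K-1}b_{ji},$$
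$$X=\prod_{j\le d}(1-B_j+A_j),\qquad Y=\prod_{j\le d}(1-B_j).$$
The field $w_j$ equals $0$, $1$, $2$ with probabilities $(A_j+o(1))e^{-y}$, $1-B_j+o(1)$, $B_j+o(1)$.

A configuration of fields with $n_0$ zeros and $n_2$ twos has probability $O(e^{-yn_0})$ and weight $e^{y(n_0-n_2)_+}$. It contributes in the limit only if $n_0=0$ or $n_2=0$. These two cases contribute $1$ and $X$, and their intersection contributes $Y$. So the first inner average in (4) tends to $1+X-Y$. In the same way, the second tends to $1+\sum_ia_i-\prod_ib_i$.

For all $y$, the first average lies between $1$ and $2\prod_{j,i}(1+a_{ji})$, and the second lies between $1-b_1$ and $\prod_i(1+a_i)$. By dominated convergence, the right side of (4) tends to
$$\Sigma(\alpha,\pi)=\mathbb E\ln(1+X-Y)-(K-1)\alpha\,\mathbb E\ln\Big(1+\sum_{i=1}^Ka_i-\prod_{i=1}^Kb_i\Big).\tag{5}$$
If this is negative, so is the right side of (4) for some finite $y$. We have proved the following.

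**Result 1.** *Let $K\ge3$. If $\Sigma(\alpha,\pi)<0$ for some admissible $\pi$, then $\liminf\mathbb EH_{\min}/N>0$. In particular, the formula is unsatisfiable except with exponentially small probability.*

Expression (5) is the survey propagation complexity. To see this, read $(a,b,1-b)/(1+a)$ as the probabilities that a variable is frozen to 1, frozen to 0, or free. Up to the factors $1+a$, the arguments of the two logarithms are the probabilities that no contradiction arises when one adds a variable with its clauses, or a single clause. These factors cancel in (5), because each term involves $K(K-1)\alpha$ surveys on average.

The survey propagation update is $(a,b)=\big((1-Y)/X,\,1-Y/X\big)$, and Ref. [8] evaluates the complexity at its fixed point. Result 1 applies to any admissible fixed point, but it does not require one.

## III. POSITIVE 1-IN-3-SAT MODEL

Take $K=3$ and $\alpha=0.627$. Let $\pi$ give probability $1/4$ to $(0,0)$ and probability $3/8$ to each of $(0.175,\,0.8)$ and $(0.7,\,0.8)$. We bound (5) by finite arithmetic, with no sampling.

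### A. Clause and variable terms

The second expectation in (5) equals
$$\begin{aligned}&\tfrac9{128}(\ln1.175+\ln1.7)+\tfrac{27}{256}(\ln1.35+2\ln1.875+\ln2.4)\\&\quad+\tfrac{27}{512}(\ln1.013+3\ln1.538+3\ln2.063+\ln2.588).\end{aligned}$$
The three terms are $0.04864897$, $0.25658339$ and $0.23349378$. Multiplying their sum by $2\alpha=1.254$ shows that the subtracted term in (5) exceeds $0.675562$.

For the first expectation, sort the clauses at a variable according to their two surveys. With $\lambda=\frac3{16}\cdot3\alpha=0.3526875$, Poisson thinning gives
$$X=1.175^{\,i}\,1.7^{\,i'}\,z_1\cdots z_j,\qquad Y=0.36^{\,j}.$$
Here $i,i',j$ are Poisson with means $\lambda,\lambda,3\lambda$. Each $z$ equals $0.71$, $1.235$, $1.76$ with probabilities $\frac14,\frac12,\frac14$. All these variables are independent.

Given $j$, the $n$-th cumulant of $\ln X$ is $\kappa_n+j\kappa_n'$, where $\kappa_n=\lambda[(\ln1.175)^n+(\ln1.7)^n]$ and $\kappa'_n$ is the $n$-th cumulant of $\ln z$:

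| $n$ | $\kappa_n$ | $\kappa_n'$ |
|---|---|---|
| 1 | 0.24402321 | 0.16124136 |
| 2 | 0.10847742 | 0.10549653 |
| 3 | 0.05417323 | −0.01539937 |
| 4 | 0.02819948 | −0.01062412 |
| 5 | 0.01487533 | 0.01083054 |
| 6 | 0.00787906 | 0.00200147 |

In particular, $\mathbb E\ln X=\kappa_1+3\lambda\kappa_1'<0.414627$.

If $j=0$, then $\ln(1+X-Y)=\ln X$. If $j\ge1$, then
$$\ln(1+X-Y)=\ln X+\ln(1+e^{-u}),\qquad u=\ln X-\ln(1-0.36^{\,j}).$$

### B. Improved bound for positive 1-in-3-SAT

Write $\ln(1+e^{-u})=\phi(u^2)-u/2$. The product formula for $\cosh$ gives
$$\phi(w)=\ln\Big(2\cosh\frac{\sqrt w}2\Big)=\ln2+\sum_{k\ge1}\ln\Big(1+\frac w{(2k-1)^2\pi^2}\Big).$$
Thus $\phi''''<0$ on $[0,\infty)$. By the Hermite remainder formula, $\phi$ lies below any cubic that is tangent to it at two points. We use the values
$$\phi(0.5625)=0.761871006,\qquad\phi'(0.5625)=0.119452466,$$
$$\phi(3.61)=1.089386758,\qquad\phi'(3.61)=0.097339875.$$
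Rounding the coefficients of the cubic upward, we get for all real $u$
$$\ln(1+e^{-u})\le0.6932073-\frac u2+0.1247486\,u^2-0.0048758\,u^4+0.0001994\,u^6.\tag{6}$$

The moments of $u$ given $j$ follow from its cumulants $k_l$ through $\mathbb Eu^n=\sum_{l=1}^n\binom{n-1}{l-1}k_l\,\mathbb Eu^{n-l}$. They are listed below. The last column is an upper bound on the conditional mean of the right side of (6).

| $j$ | $\mathbb P(j)$ | $\mathbb Eu$ | $\mathbb Eu^2$ | $\mathbb Eu^4$ | $\mathbb Eu^6$ | bound |
|---|---|---|---|---|---|---|
| 1 | 0.3672828 | 0.851552 | 0.939114 | 1.74380 | 5.0166 | 0.377083 |
| 2 | 0.1943041 | 0.705308 | 0.816930 | 1.58009 | 4.8200 | 0.435722 |
| 3 | 0.0685286 | 0.775527 | 1.026409 | 2.45815 | 8.9730 | 0.423292 |
| 4 | 0.0181269 | 0.905927 | 1.351168 | 4.08865 | 18.262 | 0.392507 |
| 5 | 0.0038359 | 1.056295 | 1.751719 | 6.59437 | 35.778 | 0.358567 |
| 6 | 0.0006764 | 1.213651 | 2.214404 | 10.1505 | 65.884 | 0.326273 |
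| 7 | 0.0001022 | 1.373497 | 2.733446 | 14.9567 | 114.32 | 0.297323 |

The sum of the last column, weighted by $\mathbb P(j)$, is less than $0.260909$.

For $j\ge8$ we use $\ln(1+e^{-u})\le1/(z_1\cdots z_j)$ and $\mathbb E(1/z)<0.9$. Since $\mathbb P(j\ge8)<1.6\times10^{-5}$ and $0.9^8<0.431$, these terms contribute less than $7\times10^{-6}$. Altogether,
$$\Sigma(0.627,\pi)<0.414627+0.260909+0.000007-0.675562=-0.000019.$$
Adding clauses cannot restore satisfiability, so Result 1 gives the following.

**Result 2.** *Random positive 1-in-3-SAT is unsatisfiable with high probability for every $\alpha\ge0.627$.*

## IV. EXISTENCE OF THE TRANSITION

We first show that the energy per variable has a limit. We then show that a vanishing limit implies satisfiability at every smaller density.

### A. Limit of the ground-state energy

Write $h_N=\mathbb EH_{\min}$ at a fixed $\alpha>0$. We adapt the argument of Ref. [14]. Divide the variables into two blocks of sizes $N_i=p_iN\ge N/3$. Give block $i$ a list of $\lfloor K\alpha N_i\rfloor$ sockets, independent and uniform in that block, and let $d_v$ count occurrences in the lists.

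A *mixed* clause assigns each of its positions independently to block $i$ with probability $p_i$. A *pure* clause assigns all its positions to one block. Each position then takes an unused socket of its block. We use the energy (1), with the last sum running over the clauses present. If a list runs out, we set the energy to zero.

Take independent Poisson numbers of clauses, with mean $(1-t)M'$ for mixed clauses and $tp_iM'$ for pure clauses of block $i$. Each block retains $\Omega(N^{2/3})$ unused sockets, except with probability $e^{-\Omega(N^{1/3})}$. Let $Q_{ik}$ be the fraction of these in block $i$ whose variable has $\gamma_v\ge k$. By the first rule of Section II A, the $t$-derivative of the expected minimum is
$$M'\,\mathbb E\sum_{k=1}^2\Big[\sum_ip_iQ_{ik}^K-\Big(\sum_ip_iQ_{ik}\Big)^K\Big]+O(N^{1/3}).$$
The bracket is nonnegative by convexity.

At $t=0$ the clauses form one random formula on $N$ variables. At $t=1$ they form two independent formulae on the blocks. At either end, the unused sockets and the missing clauses affect the expected minimum by $O(N^{2/3})$. Therefore
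$$h_N\le h_{N_1}+h_{N_2}+O(N^{2/3})\qquad\text{for }\tfrac12\le N_1/N_2\le2.$$
By a theorem of de Bruijn and Erdős [16], this inequality for a nonnegative sequence implies that $e(\alpha)=\lim h_N/N$ exists.

The function $e$ is nondecreasing and Lipschitz. It vanishes for $\alpha<1/(K(K-1))$, where all but $o(N)$ clauses lie in tree components, which are satisfiable. It is positive for large $\alpha$ by a union bound, since a fixed assignment violates each clause with probability at least $1/2$. Hence
$$\alpha_c=\max\{\alpha:e(\alpha)=0\}$$
is positive and finite. For $\alpha>\alpha_c$ the formula is unsatisfiable with high probability.

### B. Cost of one clause

Let clauses arrive as a rate-one Poisson process $\Phi$ up to time $T=\Lambda N$, where $\Lambda$ is fixed. Let $\tau_r(\Phi)$ be the first time at which every assignment violates more than $r$ clauses, capped at $T$. Add an independent random clause $c_0$, present from time 0, and put $\Delta=\tau_r(\Phi)-\tau_r(\Phi+c_0)$. We shall prove that
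$$\mathbb P(\Delta>t)\le Ct^{-1-\eta},\qquad\eta=\frac1{2K+6}.\tag{7}$$
Here and below, constants depend only on $K$ and $\Lambda$. We may assume that $t$ is large and $t\le T$.

*The neighborhood of $c_0$.* Put $J=2K+6$. Let $I_0$ be the set of variables of $c_0$. Obtain $I_{k+1}$ from $I_k$ by adding the variables of all clauses of $\Phi$ that meet $I_k$, and set $I=I_{2J}$.

The *cluster* consists of $c_0$ and all clauses that meet $I$. Its positions occupied by variables outside $I$ are its *leaves*. Its *shape* is the formula obtained by placing a new, separate variable in each leaf, with the arrival times retained.

Given $I$ and the shape, the leaves hold independent uniform variables outside $I$. The clauses outside the cluster form an independent Poisson process on those variables, with rate $(1-|I|/N)^K$.

Let $s$ be the number of positions in the cluster, and put $s_t=\eta\ln t$. The exploration is dominated by a bounded number of generations of a Poisson branching process. All exponential moments of $s$ are therefore bounded uniformly in $N$, and $\mathbb P(s>s_t)\le Ct^{-2}$.

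Explore the cluster breadth first, one position at a time. While at most $s_t$ positions have been seen, a new position repeats an already seen variable of $I$ with conditional probability at most $2s_t/N$. Each such repetition creates one independent cycle in the variable–clause incidence graph of the shape. Thus
$$\mathbb P(s\le s_t\text{ and the shape has at least }k\text{ independent cycles})\le(2s_t^2/N)^k.\tag{8}$$

*Repairs.* Let $\xi$ be any assignment of the variables of the shape. A *repair* of $\xi$ is an assignment that satisfies $c_0$ and every clause that $\xi$ satisfies.

A shape with exactly one cycle has a repair, because it is satisfiable. Set the variables on the cycle to 0. Each clause on the cycle has $K-2\ge1$ other variables, and we set exactly one of them to 1. Then extend outward along the attached trees. This is possible because a clause with only one assigned position can always be completed.

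If the shape is a tree, there are $J$ repairs that change pairwise disjoint sets of leaves. If $\xi$ satisfies $c_0$, take all of them equal to $\xi$. Otherwise, root the tree at $c_0$. Satisfy $c_0$ by switching one variable on, or by switching off all but one of its true variables. Then move away from the root. For each switched variable $v$, and each child clause of $v$ that $\xi$ satisfies, proceed as follows.

1. If $v$ was switched on, switch off the true child variable of the clause.
2. If $v$ was switched off, switch on either the first or the second child variable of the clause.

The two cases alternate with depth, so the second occurs at $J$ or more levels. At each such level, make the same choice in all clauses. Two sequences of choices switch disjoint sets of variables below the first level at which they differ. This gives at least $2^J\ge J$ repairs of the required kind.

*Reduction to pins.* A *pin* $(v,\sigma)$ charges one unit of energy when $x_v\ne\sigma$. The values of $\xi$ on the leaves define a list of pins $P(\xi)$ on variables outside $I$. Let $\tau(P)$ be the first time, capped at $T$, at which every assignment of the outside variables has more than $r-k$ violated outside clauses and missed pins in total. The integer $k$ is chosen next.

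Suppose $\Delta>t$, and put $t_0=\tau_r(\Phi+c_0)$. There are a time $t_1>t_0+t$ and an assignment that violates at most $r$ clauses of $\Phi$ at time $t_1$. Let $\xi$ be the assignment it induces on the shape. Let $k$ count the cluster clauses of $\Phi$ that have arrived by $t_1$ and are violated by $\xi$. Then $\tau(P(\xi))\ge t_1$.

Every repair $\xi'$ has $\tau(P(\xi'))\le t_0$. Otherwise, take an outside assignment of energy at most $r-k$ at time $t_0$, and combine it with $\xi'$ on $I$. Each missed pin spoils at most one cluster clause, and at most $k$ other cluster clauses present at $t_0$ are violated. The combined assignment would violate at most $r$ clauses of $\Phi+c_0$ at time $t_0$, contradicting the definition of $t_0$.

So for some pair $(\xi,k)$, every repair $\xi'$ satisfies $\tau(P(\xi'))<\tau(P(\xi))-t$. For a given shape with $s\le s_t$ there are at most $2^{s_t}(s_t+1)$ such pairs. The outside clauses then arrive at rate at least $1/2$, so Lemma 2 of Appendix A applies to each pair. It bounds the probability by $Ct^{-2}$ for a tree, using $J$ repairs, and by $Ct^{-2\eta}$ for a shape with one cycle, using one repair. Together with (8),
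$$\mathbb P(\Delta>t)\le Ct^{-2}+C\,2^{s_t}(s_t+1)\Big[t^{-2}+\frac{s_t^2}N\,t^{-2\eta}\Big]+\Big(\frac{2s_t^2}N\Big)^2.$$
Since $2^{s_t}=t^{\eta\ln2}$ and $N\ge t/\Lambda$, this proves (7).

### C. From small energy to satisfiability

Let $r\ge1$, and suppose $\tau_r-\tau_{r-1}>t$. At some time later than $\tau_{r-1}+t$, an optimal assignment violates exactly $r$ clauses. Deleting any one of them increases $\tau_{r-1}$ by more than $t$.

By the Mecke formula for Poisson processes, the expected number of clauses with this property is at most $T\cdot Ct^{-1-\eta}$. Here we used (7) and the fact that moving a clause to time 0 can only increase its cost. Therefore
$$\mathbb P(\tau_r-\tau_{r-1}>t)\le\min\Big(1,\,C\frac Nr\,t^{-1-\eta}\Big).$$
Integrating over $t$ gives $\mathbb E(\tau_r-\tau_{r-1})\le C(N/r)^{1/(1+\eta)}$. Summing over $r\le\delta N$,
$$\mathbb E\big(\tau_{\lfloor\delta N\rfloor}-\tau_0\big)\le CN\delta^{\eta/(1+\eta)}.\tag{9}$$

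Now take $\alpha<\alpha'<\alpha''<\alpha_c<\Lambda$. Since $e(\alpha'')=0$, for every $\delta>0$ we have $\tau_{\lfloor\delta N\rfloor}>\alpha''N$ with high probability. By (9) and Markov's inequality,
$$\limsup_{N\to\infty}\mathbb P(\tau_0\le\alpha'N)\le\frac{C\delta^{\eta/(1+\eta)}}{\alpha''-\alpha'}.$$
Letting $\delta\to0$ shows that the process is still satisfiable at time $\alpha'N$ with high probability. By that time at least $\alpha N$ clauses have arrived, also with high probability. This completes the proof of the following.

**Result 3.** *For every $K\ge3$ there is $\alpha_c\in(0,\infty)$ such that random positive 1-in-$K$-SAT is satisfiable with high probability for $\alpha<\alpha_c$ and unsatisfiable with high probability for $\alpha>\alpha_c$. Above $\alpha_c$, with high probability every assignment violates a number of clauses proportional to $N$.*

## V. SUMMARY

Random positive 1-in-$K$-SAT has a limiting threshold for every $K\ge3$. It lies strictly below every density at which the complexity (5) is negative for some admissible distribution of surveys. For $K=3$, our bound and the lower bound of Ref. [7] give
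$$0.546\le\alpha_c<0.627.$$
The distance between the upper bound and the cavity prediction $0.6263$ is reduced from about $0.018$ to about $0.0007$.

We have not proved a matching lower bound, so the exactness of the prediction for $K=3$ remains open. By Result 3, it would suffice to find assignments that violate $o(N)$ clauses below the predicted value.

## APPENDIX A: THE COST OF PINS

Start from any integer-valued energy on a set of Boolean variables. Uniform random clauses on these variables arrive as a Poisson process of rate at least $1/2$. Each clause adds 1 to the energy of the assignments that violate it. Fix a level $r$, and call the system *dead* when its minimum energy exceeds $r$. Let $\tau(P)$ be the time of death, capped at $T$, when the pins $P$ are present from the start. Adding pins cannot increase $\tau$.

**Lemma 1.** *Let $P$ consist of at most $n$ pins with prescribed values, placed on independent uniform variables. The event*
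$$\mathbb P\big(\tau(P)<\tau(\emptyset)-t\,\big|\,\text{clauses}\big)\ge\tfrac12$$
*has probability at most $2\exp\big(-t/(8n)^{K+2}\big)$.*

*Proof.* First compare one random pin of value $\sigma$ with $\ell$ random clauses, for a fixed energy. The pin can kill a living system only if the minimum equals $r$. It then kills with probability $p$, the fraction of variables equal to $1-\sigma$ in every minimizer. A clause lying entirely on those variables is violated by every minimizer. So $\ell$ clauses kill with probability at least
$$1-(1-p^K)^\ell\ge p-\min\Big(p,\frac1{\ell p^K}\Big)\ge p-\ell^{-1/(K+1)}.$$
Take $\ell=(4n)^{K+1}$ and replace the pins one at a time, conditioning on all the other additions. It follows that whenever $P$ kills with probability at least $1/2$, a batch of $n\ell$ clauses kills with probability at least $1/4$.

Let $t_*$ be the first time at which adding $P$ would leave the system dead with conditional probability at least $1/2$. This is a stopping time. The property persists afterward, because energies only increase. The event in the lemma implies $\tau(\emptyset)\ge t_*+t$.

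The number $\Pi$ of arrivals during this further time $t$ is Poisson with mean at least $t/2$. The probability of surviving them is at most
$$\mathbb E\,(3/4)^{\lfloor\Pi/(n\ell)\rfloor}\le\tfrac43\,e^{-t/(8n\ell)},$$
which implies the stated bound. ∎

**Lemma 2.** *Fix $J\ge1$. Let $P$ consist of $n\le\ln t$ pins with prescribed values on independent uniform variables. Fix $J$ disjoint blocks of these pins, and let $P^j$ be $P$ with the values in block $j$ reversed. For large $t$,*
$$\mathbb P\big(\tau(P^j)<\tau(P)-t\text{ for all }j\le J\big)\le Ct^{-J/(K+3)},$$
*where $C$ depends only on $J$ and $K$.*

*Proof.* The event is empty if some block is empty, so assume that none is. Condition on the pins outside the blocks and absorb them into the initial energy. Let $z_j$ be the tuple of variables in block $j$. For $U\subseteq\{1,\dots,J\}$, let $z_U=(z_j)_{j\in U}$, and let $P_U$ denote the pins in those blocks. Put $L=\lceil t^{1/(K+3)}\rceil$.

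For a proper subset $U$, choose an index $i\notin U$ and form a *test list*. It contains $L$ independent copies of each block outside $U$, placed on fresh uniform variables, with the values reversed in the copies of block $i$. Given the clauses, call $z_U$ *fragile* if adding the test list to $P_U$ lowers $\tau$ by more than $t$ with probability at least $1/2$. By Lemma 1, the probability that some $z_U$ is fragile is at most
$$2^{J+1}\exp\big(-t/(8Ln)^{K+2}\big).$$
This decays faster than any power of $t$.

Now fix the clauses. Let $\mathcal A$ be the set of tuples $(z_1,\dots,z_J)$ for which the event in the lemma occurs and no $z_U$ is fragile. Let $\mu(z_U)$ be the conditional probability of $\mathcal A$ given $z_U$. With $k=J-|U|$, we claim that
$$\mu(z_U)\le\beta_kL^{-k},\qquad\beta_0=1,\quad\beta_k=\sum_{l=1}^k\binom kl\beta_{k-l}.\tag{A1}$$
The proof is a second moment argument of the kind used for sunflower lemmas, by induction on $k$. The case $k=0$ is trivial.

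Let $k\ge1$ and $\mu(z_U)>0$, so that $z_U$ is not fragile. Choosing one copy of each missing block from the test list completes $z_U$ in $L^k$ ways. Let $W$ count the completions that lie in $\mathcal A$. Then $\mathbb EW=L^k\mu(z_U)$.

If $W>0$, then $P_U$ together with the test list contains the list $P^i$ of some completion in $\mathcal A$. For that completion, $\tau(P^i)<\tau(P)-t\le\tau(P_U)-t$. Since $z_U$ is not fragile, $\mathbb P(W>0)<1/2$.

Two completions that use the same copy in exactly $l\ge1$ blocks both lie in $\mathcal A$ with probability at most $\mu(z_U)\beta_{k-l}L^{-(k-l)}$, by induction. Completions that share no copy are independent. Summing over pairs gives $\mathbb EW^2\le(\mathbb EW)^2+\beta_k\mathbb EW$. Hence
$$\frac12>\mathbb P(W>0)\ge\frac{(\mathbb EW)^2}{\mathbb EW^2}\ge\frac{\mathbb EW}{\mathbb EW+\beta_k}.$$
Thus $\mathbb EW<\beta_k$, which is (A1). Taking $U=\emptyset$ bounds the probability of $\mathcal A$ by $\beta_JL^{-J}$, and the lemma follows. ∎

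## REFERENCES

[1] E. Farhi et al., Science **292**, 472 (2001).

[2] S. Knysh, V. N. Smelyanskiy and R. D. Morris, arXiv:cond-mat/0403416.

[3] O. Dubois and J. Mandler, *The 3-XORSAT threshold*, FOCS (2002); B. Pittel and G. B. Sorkin, arXiv:1212.1905.

[4] G. Carenini, ECCC Report TR26-229 (2026). See also the account of her work in Ref. [12].

[5] J. Ding, A. Sly and N. Sun, Ann. of Math. **196**, 1 (2022).

[6] D. Achlioptas and F. Vorobyev, arXiv:2611.40512 and arXiv:2612.21251.

[7] V. Kalapala and C. Moore, arXiv:cs/0508037.

[8] J. Raymond, A. Sportiello and L. Zdeborová, arXiv:cond-mat/0702610; L. Zdeborová, arXiv:0806.4112, Sec. 1.7.3.

[9] C. Moore, Ann. Inst. Henri Poincaré D **3**, 349 (2016).

[10] S. Franz and M. Leone, J. Stat. Phys. **111**, 535 (2003); D. Panchenko and M. Talagrand, Probab. Theory Relat. Fields **130**, 319 (2004).

[11] OpenAI, *Computing the Random 3-SAT Threshold*, preprint (2026).

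[12] D. Panchenko, arXiv:2611.35973.

[13] S. Franz, M. Leone and F. L. Toninelli, arXiv:cond-mat/0307367; M. Lelarge and M. Oulamara, arXiv:1708.02457.

[14] M. Bayati, D. Gamarnik and P. Tetali, arXiv:0912.2444; J. Salez, arXiv:1404.6647.

[15] M. Mézard and M. Tarzia, arXiv:0707.0189.

[16] N. G. de Bruijn and P. Erdős, Indag. Math. **14**, 152 (1952), Theorem 23.
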